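\documentclass[10pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[breaklinks,bookmarksopen,bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Normal forms for higher spin curves in low genus]{Normal forms for higher spin curves in low genus and the rationality of their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pernigotti and Verra showed that the moduli space of $3$-spin curves of genus $4$ is rational. We give a short, elementary proof. A normal form built on Cayley's four-nodal cubic identifies this space birationally with the quotient of a $9$-dimensional linear representation of $\mathfrak S_4$. The same method reproves their other rationality theorems, for odd spin curves of genus $4$ and for even and odd $4$-spin curves of genus $3$.
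\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-spin curve} of genus $g\geq 2$ is a smooth connected complex projective curve $C$ of genus $g$ with a line bundle $\eta$ such that $\eta^{\otimes r}\cong\omega_C$. For $r$ dividing $2g-2$, these pairs have a coarse moduli space $\mathcal S_g^{1/r}$, finite over $\mathcal M_g$ and of pure dimension $3g-3$. Jarvis \cite{J} determined its irreducible components. For odd $r$ there is only one. For even $r$ there are two, $\mathcal S_g^{1/r+}$ and $\mathcal S_g^{1/r-}$, on which $h^0(\eta^{\otimes r/2})$ is respectively even and odd.

For $r=2$ one writes $\mathcal S_g^{\pm}$, and much is known about the birational type. For example:
\begin{itemize}\it
\item[$\circ$] $\mathcal S_g^+$ is of general type from genus $9$ on, and $\mathcal S_g^-$ from genus $12$ on {\rm\cite{F,FV1}};
\item[$\circ$] $\mathcal S_g^-$ is unirational up to genus $9$ {\rm\cite{FV1,FV2}};
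\item[$\circ$] $\mathcal S_4^+$ is rational {\rm\cite{TZ}}.
\end{itemize}
Roots of higher order in genus at most $4$ were treated by Pernigotti and Verra \cite{PV}. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}\label{main}
The variety $\mathcal S_4^{1/3}$ is rational.
\end{theorem}

We share the starting point of \cite{PV}. For a general $(C,\eta)$ the system $|\eta^{\otimes 2}|$ consists of one divisor $t$, and $3t$ is cut on the canonical model of $C$ by a quadric $S$. The argument of \cite{PV} then turns to the elliptic curve $E=Q\cap S$, where $Q$ is the quadric containing $C$. This curve also occurs in the work of Chen and M\"oller on quadratic differentials \cite{CM}. In \cite{PV} it is shown to be smooth and to carry a point of order $3$, and a tower of three projective bundles is built over a universal Picard variety above the corresponding modular curve. (As described in the arXiv version, the tower has dimension $2+1+3+4=10$, so the translations of $E$ must still be divided out.)

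We use neither $E$ nor any auxiliary moduli space. Instead we place $t$ at the coordinate points of $\mathbf P^3$ and write $C$ as
$$
Q=e_3+LS=0,
$$
where $L$ is linear and $e_3=x_2x_3x_4+x_1x_3x_4+x_1x_2x_4+x_1x_2x_3$ defines Cayley's cubic surface. This form determines the coordinates up to order. It also turns the equality $S\cdot C=3t$ into a first order condition: at each node of the cubic, the tangent line of $C$ lies in the tangent cone. The parameters then form a linear representation of $\mathfrak S_4$, and rationality comes down to the theorem on symmetric functions.

Cayley's cubic and its group $\mathfrak S_4$ are classical tools for a different problem in genus $4$, that of $2$-torsion line bundles, where the curve avoids the nodes. They underlie Catanese's proof \cite{C} that the Prym moduli space $\mathcal R_4$ is rational.

The last three sections apply the same method to the remaining results of \cite{PV}.

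\begin{theorem}\label{odd4}
The variety $\mathcal S_4^-$ is rational.
\end{theorem}

\begin{theorem}\label{genus3}
The varieties $\mathcal S_3^{1/4-}$ and $\mathcal S_3^{1/4+}$ are rational.
\end{theorem}

Beyond textbook material we use only the irreducibility theorem of Jarvis stated above, on which \cite{PV} relies as well.

\medskip\par
\underline{Notation and conventions:}\par
$\circ$ We use variables $x_1,\dots,x_n$, with $n=4$ for Theorem \ref{main} and $n=3$ for the other two theorems. The group $\mathfrak S_n$ permutes them, $e_k$ is their $k$-th elementary symmetric function, and $V$ is the space of linear forms in them.\par
$\circ$ The corresponding coordinate points are $p_1,\dots,p_n$, and $t:=p_1+\dots+p_n$. On a smooth curve $C$ through these points we always put
$$\eta:=\omega_C(-t).$$\par
$\circ$ Smooth plane quartics and smooth $(2,3)$ complete intersections in $\mathbf P^3$ are canonical curves. Isomorphisms between them are therefore induced by projectivities. Their homogeneous ideals are generated by the given equations.\par
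$\circ$ We use freely that an injective morphism between irreducible complex varieties of the same dimension is birational.

\section{3-spin curves of genus 4 and the Cayley cubic}

In the chart $x_1=1$ we have
$$
e_3=(x_2x_3+x_2x_4+x_3x_4)+x_2x_3x_4 .
$$
So the surface $e_3=0$ has a node at $p_1$, and likewise at each $p_i$. The lines of its tangent cone at $p_i$ are parametrized by a smooth conic $B_i$. Put
$$
B:=B_1\times B_2\times B_3\times B_4 .
$$
The group $\mathfrak S_4$ acts on $B$, and the action is faithful because it permutes the factors. For $b=(\ell_1,\dots,\ell_4)\in B$, let $W_b$ be the space of quadratic forms whose restriction to $\ell_i$ vanishes at least twice at $p_i$, for every $i$. Then $\dim W_b\geq 10-8=2$. We study the schemes
\begin{equation}\label{normal}
C=\{Q=e_3+LS=0\}\subset\mathbf P^3,\qquad b\in B,\quad Q,S\in W_b,\quad L\in V .
\end{equation}

\begin{lemma}\label{key}
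Suppose that the scheme \eqref{normal} is a smooth curve. Then:
\begin{enumerate}
\item at each $p_i$ the differentials $dQ,dS$ are independent, and the tangent line of $C$ is $\ell_i$;
\item $S\cdot C=3t$, $\eta^{\otimes 3}\cong\omega_C$, and $|\eta^{\otimes 2}|=\{t\}$;
\item $W_b$ is the space of quadratic forms vanishing on $2t\subset C$, and $Q,S$ is a basis of it.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p_i$ we have $d(e_3+LS)=L(p_i)\,dS$. Since $C$ is smooth, $L(p_i)\neq0$ and $dQ,dS$ are independent. Both differentials vanish along $\ell_i$, which proves (1).

As $\ell_i$ lies in the tangent cone, $e_3$ vanishes on $C$ to order at least $3$ at $p_i$. Hence so does $S=-e_3/L$. The only quadric containing $C$ is $Q$, so $S$ cuts a divisor of degree $12$ on $C$. This divisor must be $3t$. Thus $\omega_C^{\otimes2}\cong\mathcal O_C(3t)$, which gives $\eta^{\otimes3}\cong\omega_C$ and $\eta^{\otimes2}\cong\mathcal O_C(t)$. No plane contains $t$, so $h^0(\mathcal O_C(t))=1$ by Riemann--Roch. This proves (2).

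The first assertion of (3) follows from (1). Restriction to $C$ therefore embeds $W_b/\langle Q\rangle$ in $H^0(\omega_C^{\otimes2}(-2t))=H^0(\eta^{\otimes2})$, which has dimension $1$.
\end{proof}

\begin{lemma}\label{example}
Some scheme of the form \eqref{normal} is a smooth curve.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive cube root of $1$. Take the smooth quadric $Q=e_2$ and the Lagrange resolvent
$$
S=(x_1x_2+x_3x_4)+\zeta(x_1x_3+x_2x_4)+\zeta^2(x_1x_4+x_2x_3).
$$
Their tangent planes at $p_1$ meet in the line with direction $(x_2,x_3,x_4)=(1,\zeta,\zeta^2)$, and this line lies in the tangent cone. The Klein four-group fixes $Q$, $S$, $e_3$ and is transitive on the $p_i$. Hence $Q,S\in W_b$ for some $b\in B$.

Consider on $Q$ the linear system spanned by $e_3$ and the forms $LS$, $L\in V$. Let $\bar S$ be obtained from $S$ by exchanging $\zeta$ and $\zeta^2$. The classical identity
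$$
S\bar S=e_2^2-3e_1e_3+12e_4
$$
shows that $e_2=e_3=e_4=0$ at a base point, so three of its coordinates vanish. The base points are thus the $p_i$. The member $e_3+LS$ is smooth at $p_i$ if $L(p_i)\neq0$. By Bertini's theorem it is smooth everywhere for general $L$.
\end{proof}

\begin{remark}
The following count is not needed below, but it explains the shape of \eqref{normal}. Let $C$ be a canonical curve through the $p_i$, with $S\cdot C=3t$. The four monomials $x_ix_jx_k$ and the four cubics $x_iS$ vanish on $2t$, while $h^0(\omega_C^{\otimes3}(-2t))=7$. So these eight cubics satisfy a linear relation on $C$. If all four monomials occur in it, rescaling the coordinates brings it to the form $e_3+LS=0$.
\end{remark}

\section{A linear representation related to \texorpdfstring{$\mathcal S_4^{1/3}$}{3-spin curves of genus 4}}

\subsection{Invariant bases}
We recall Speiser's lemma and two standard consequences, which are forms of the ``no-name lemma''; see \cite[\S3]{CTS}.

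\begin{lemma}\label{speiser}
Let a finite group $G$ act faithfully on a field $K$ and semilinearly on a finite dimensional $K$-vector space $W$. Then $W$ has a basis of invariant vectors. Consequently:
\begin{enumerate}
\item if $G$ acts faithfully on an irreducible variety, every equivariant vector bundle has a basis of invariant sections over a dense invariant open set;
\item if a linear representation $R$ of $\mathfrak S_n$ has $T:=\{e_1=0\}\subset\mathbb C^n$ as a quotient, then $R/\mathfrak S_n$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a $K$-linear form that vanishes on all invariant vectors. Then $\sum_{\sigma\in G}\sigma(a)\varphi(\sigma w)=0$ for all $a\in K$ and $w\in W$. Distinct automorphisms of a field are linearly independent, so $\varphi=0$. Hence the invariant vectors span $W$.

For (1), take for $W$ the space of rational sections. For (2), write $R=T\oplus R'$ and take $K=\mathbb C(T)$, $W=K\otimes R'^*$. An invariant basis $u_1,\dots,u_m$ gives $\mathbb C(R)=K(u_1,\dots,u_m)$. So $\mathbb C(R)^{\mathfrak S_n}=\mathbb C(e_2,\dots,e_n,u_1,\dots,u_m)$.
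\end{proof}

\subsection{The parameter space \texorpdfstring{$X$}{X}}
By Lemmas \ref{key} and \ref{example}, the open set of $B$ where $\dim W_b=2$ is not empty. Over it the $W_b$ form an equivariant vector bundle. The quadruples $(b,Q,S,L)$ over this set form an irreducible variety, so by the same lemmas a general one defines a smooth curve.

By Lemma \ref{speiser}(1), over a dense invariant open set we can choose a basis $Q_b,S_b$ of $W_b$ with $Q_{\sigma b}=\sigma Q_b$ and $S_{\sigma b}=\sigma S_b$ for all $\sigma\in\mathfrak S_4$. Put
$$
X:=B\times V\times\mathbb C,
$$
with trivial action on the last factor. For $z=(b,L,\lambda)$, with $b$ in this open set, define
$$
C_z:=\{Q_b+\lambda S_b=e_3+LS_b=0\}.
$$
Then $C_{\sigma z}=\sigma C_z$. A general curve \eqref{normal} takes this form after rescaling $Q$, reducing $S$ modulo $Q$, and rescaling $L$. Hence $C_z$ is a smooth curve for $z$ in a dense invariant open set $X^0\subset X$.

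\subsection{The representation \texorpdfstring{$U$}{U}}
Let $U$ be the $8$-dimensional space of $4\times4$ matrices $y=(y_{ij})$ with zero diagonal and zero row sums. The group $\mathfrak S_4$ acts on it by permuting rows and columns simultaneously.

\begin{proposition}\label{linear}
The variety $X$ is equivariantly birational to $U\oplus\mathbb C$, and $X/\mathfrak S_4$ is rational.
\end{proposition}

\begin{proof}
For general $y\in U$, let $\ell_i$ be the line through $p_i$ with direction $(1/y_{ij})_{j\neq i}$. The equation of the tangent cone then reads $\sum_jy_{ij}=0$. So a general $\ell_i\in B_i$ amounts to the $i$-th row of $y$ up to a scalar. Put
$$
L:=\sum_i\frac{\sum_jy_{ij}^3}{\sum_jy_{ij}^2}\,x_i .
$$
The $i$-th coefficient of $L$ is a nonzero function of the $i$-th row, homogeneous of degree one, so it recovers that scalar. Hence the equivariant map $y\mapsto(\ell_1,\dots,\ell_4,L)$ from $U$ to $B\times V$ is birational.

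Adding up the rows of $y$ defines an equivariant surjection $U\to T$. So Lemma \ref{speiser}(2) applies to $U\oplus\mathbb C$.
\end{proof}

\section{The rationality of \texorpdfstring{$\mathcal S_4^{1/3}$}{the moduli of 3-spin curves of genus 4}}

By Lemma \ref{key}, the assignment $z\mapsto[C_z,\eta]$ defines a morphism
$$
m\colon X^0/\mathfrak S_4\to\mathcal S_4^{1/3}.
$$
Theorem \ref{main} follows from Proposition \ref{linear} and the next statement.

\begin{theorem}
The morphism $m$ is birational.
\end{theorem}

\begin{proof}
Both spaces are irreducible of dimension $9$, so we need only show that $m$ is injective. Let $z=(b,L,\lambda)$ and $z'=(b',L',\lambda')$ give isomorphic spin curves. Write these as
$$
C=\{Q=e_3+LS=0\},\qquad C'=\{Q'=e_3+L'S'=0\},
$$
with $S=S_b$ and $S'=S_{b'}$. The isomorphism $C\to C'$ is induced by a projectivity $\alpha$, which preserves $t$ by Lemma \ref{key}(2). After moving $z'$ in its orbit, we may assume that $\alpha$ is diagonal.

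The cubic $\alpha^*(e_3+L'S')$ lies in the ideal of $C$, and $\alpha^*S'\in\langle Q,S\rangle$ by Lemma \ref{key}(3). Hence
$$
\alpha^*e_3-c\,e_3=M_1Q+M_2S
$$
for some $c\in\mathbb C$ and $M_1,M_2\in V$. The left side has zero differential at each $p_i$, where $dQ$ and $dS$ are independent. So $M_1$ and $M_2$ vanish at all four points, and are zero. Now $\alpha^*e_3=c\,e_3$ forces the diagonal entries of $\alpha$ to be equal. Thus $C=C'$.

The tangent lines at the $p_i$ give $b=b'$, and the unique quadric through $C$ gives $\lambda=\lambda'$. Finally $(L-L')S$ vanishes on $C$, so $L=L'$.
\end{proof}

\section{The rationality of \texorpdfstring{$\mathcal S_4^-$}{the moduli of odd spin curves of genus 4}}

From now on $n=3$. The plane conic $e_2=0$ is smooth, and $e_3=x_1x_2x_3$ cuts the divisor $2t$ on it. The only diagonal projectivity of the plane preserving this conic is the identity.

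As in \cite[\S5]{PV}, we fix a smooth quadric and three points on it. In $\mathbf P^3$, with coordinates $x_1,x_2,x_3,w$, put
$$
C_{L,A}:=\{w^2-e_2=e_3+Le_2+wA=0\},\qquad (L,A)\in R:=V\oplus\mathrm{Sym}^2V .
$$
The group $G:=\mathfrak S_3\times\{\pm1\}$ acts on this family, with $-1$ changing the signs of $w$ and $A$.

On the quadric, these curves span a linear system whose base points are the $p_i$. The member $wA$ is smooth at $p_i$ if $A(p_i)\neq0$. So a general $C_{L,A}$ is smooth, by Bertini's theorem. The plane $w=0$ cuts $2t$ on it and is the only plane through $t$. Hence $\eta$ is a theta characteristic with $|\eta|=\{t\}$.

\begin{lemma}
The induced map $R/G\dashrightarrow\mathcal S_4^-$ is birational.
\end{lemma}

\begin{proof}
Since $\dim R=9$, it suffices to prove injectivity. An isomorphism between two of these spin curves is a projectivity $\alpha$ preserving the quadric and $t$. Modulo $\mathfrak S_3$ it fixes each $p_i$. It also fixes the pole $(0:0:0:1)$ of their plane, so it is diagonal. As it preserves the quadric, $\alpha=\mathrm{diag}(1,1,1,\pm1)\in G$.

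It remains to see that the curve determines $(L,A)$. Let $F,F'$ be two cubics of the above form defining the same curve. Then $F'-cF$ is divisible by $w^2-e_2$ for some $c\in\mathbb C$. It has degree at most one in $w$, so it is zero. Reducing modulo $w$ and $e_2$ gives $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd4}]
Apply Lemma \ref{speiser} to $\mathfrak S_3$, $K=\mathbb C(V)$ and $W=K\otimes(\mathrm{Sym}^2V)^*$. We get $\mathbb C(R)=K(u_1,\dots,u_6)$, where the $u_i$ are $\mathfrak S_3$-invariant and linear in $A$. Therefore
$$
\mathbb C(R)^G=K^{\mathfrak S_3}(u_1^2,\,u_2/u_1,\dots,u_6/u_1),
$$
and $K^{\mathfrak S_3}$ is generated by three elementary symmetric functions.
\end{proof}

\section{The rationality of \texorpdfstring{$\mathcal S_3^{1/4-}$}{the moduli of odd 4-spin curves of genus 3}}

In \cite[\S6]{PV} this case is handled through nodal curves of arithmetic genus $4$. We stay in the plane, and use the configuration of a conic and a bitangent that serves there to produce an example. Put
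$$
C_{L,M}:=\{e_2^2+M(e_3+Le_2)=0\}\subset\mathbf P^2,\qquad(L,M)\in V\oplus V .
$$
A general line $M$ cuts on the conic $e_2=0$ a reduced divisor $N$ disjoint from $t$. Fix such an $M$. The system spanned by $e_2^2$, $Me_3$ and the forms $MLe_2$ has base points only at $N$ and $t$. The member $Me_3$ is smooth along $N$, and a general $MLe_2$ is smooth along $t$. So a general member is smooth, and after rescaling $L$ and $M$ it has the above form. Hence a general $C=C_{L,M}$ is smooth.

On $C$ the conic cuts $2t+N$ and the line $M$ cuts $2N$. Therefore
$$
\eta^{\otimes2}\cong\mathcal O_C(N),\qquad\eta^{\otimes4}\cong\omega_C,\qquad\eta^{\otimes3}\cong\mathcal O_C(t).
$$
Since $C$ is not hyperelliptic and the $p_i$ are not collinear, $|\eta^{\otimes2}|=\{N\}$ and $|\eta^{\otimes3}|=\{t\}$. In particular $[C,\eta]\in\mathcal S_3^{1/4-}$.

\begin{theorem}
The induced map $(V\oplus V)/\mathfrak S_3\dashrightarrow\mathcal S_3^{1/4-}$ is birational, and $\mathcal S_3^{1/4-}$ is rational.
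\end{theorem}

\begin{proof}
Both spaces have dimension $6$, and the first is rational by Lemma \ref{speiser}(2). To prove injectivity, let a projectivity $\alpha$ induce an isomorphism of spin curves $C_{L,M}\to C_{L',M'}$. It preserves $t$, so modulo $\mathfrak S_3$ it is diagonal. It sends $2t+N$ to $2t+N'$, so it preserves the conic and is the identity. Hence the two quartic equations are proportional, and so are $M$ and $M'$. Restricting to the line $M=0$ shows that the equations are equal. Restricting to the conic then gives $M=M'$, and $L=L'$ follows.
\end{proof}

\section{The rationality of \texorpdfstring{$\mathcal S_3^{1/4+}$}{the moduli of even 4-spin curves of genus 3}}

As in \cite[\S7]{PV}, we use the cubic that cuts $4t$ on the canonical curve, but we do not need its moduli. A trinodal quartic takes the place of the Cayley cubic.

Let $\Lambda$ be the projective line $y_1+y_2+y_3=0$, and let $a_i\in\Lambda$ be the point $y_i=0$. For $b\in\mathbb C^3$ put
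$$
q_i:=y_i(y_{i+1}-y_{i+2}+b_iy_i),\qquad i\in\mathbb Z/3 .
$$
The zeros of $q_i$ are $a_i$ and a second point $a_i'$, and $b_i\mapsto a_i'$ is a bijection $\mathbb C\to\Lambda\setminus\{a_i\}$. Let $b$ be general. Then the six zeros are distinct. The $q_i$ are linearly independent, because the $y_i^2$ are, so $(q_1:q_2:q_3)$ embeds $\Lambda$ as a conic. Composing with the standard Cremona transformation gives
$$
\nu_b:=(q_2q_3:q_1q_3:q_1q_2)\colon\Lambda\to\mathbf P^2 .
$$
This is the normalization of an irreducible quartic $\Gamma_b=\{F_b=0\}$. It has an ordinary node at $p_i$, with branches $a_i$ and $a_i'$.

\begin{lemma}
Up to a scalar there is exactly one nonzero cubic form $E_b$ such that $\nu_b^*E_b$ vanishes on $3(a_1+a_2+a_3)$. It is smooth at the $p_i$, and $E_b\cdot\Gamma_b=4t$.
\end{lemma}

\begin{proof}
We impose nine linear conditions on ten coefficients, so such a cubic exists. Any such cubic passes through the $p_i$ and does not contain $\Gamma_b$. Its divisor on $\Lambda$ has degree $12$, so it equals $\sum(3a_i+a_i')$. This gives uniqueness and $E_b\cdot\Gamma_b=4t$. The simple zero at $a_i'$ gives smoothness at $p_i$.
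\end{proof}

Let $\mathfrak S_3$ permute the $y_i$, and let it act on $b$ by $(\sigma b)_{\sigma(i)}=\mathrm{sgn}(\sigma)\,b_i$. Call this faithful linear representation $V'$. Then $\nu_{\sigma b}\circ\sigma=\sigma\circ\nu_b$. By Lemma \ref{speiser}(1), over a dense open set of $V'$ we can scale the equations so that $F_{\sigma b}=\sigma F_b$ and $E_{\sigma b}=\sigma E_b$. We obtain an equivariant family
$$
C_{b,L}:=\{F_b+LE_b=0\},\qquad(b,L)\in V'\oplus V .
$$

\begin{lemma}
A general $C=C_{b,L}$ is smooth, $[C,\eta]\in\mathcal S_3^{1/4+}$, and $|\eta^{\otimes3}|=\{t\}$.
\end{lemma}

\begin{proof}
For fixed $b$ the base points are the $p_i$, where the equation has differential $L(p_i)\,dE_b$. So $C$ is smooth by Bertini's theorem, and at $p_i$ it is tangent to $E_b$, hence to the branch $a_i$. From $E_b\cdot C=E_b\cdot\Gamma_b=4t$ we get $\eta^{\otimes4}\cong\omega_C$ and $\eta^{\otimes3}\cong\mathcal O_C(t)$. The $p_i$ are not collinear, so $|\eta^{\otimes3}|=\{t\}$.

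A nonzero section of $\eta^{\otimes2}=\omega_C^{\otimes2}(-2t)$ would give a conic containing $2t\subset C$. Its pull-back to $\Lambda$ would be a divisor of degree $8$ containing $\sum(2a_i+a_i')$, which has degree $9$. Hence $h^0(\eta^{\otimes2})=0$.
\end{proof}

The next statement completes the proof of Theorem \ref{genus3}.

\begin{theorem}
The induced map $(V'\oplus V)/\mathfrak S_3\dashrightarrow\mathcal S_3^{1/4+}$ is birational, and $\mathcal S_3^{1/4+}$ is rational.
\end{theorem}

\begin{proof}
Again both spaces have dimension $6$, and the first is rational by Lemma \ref{speiser}(2). Let a projectivity $\alpha$ induce an isomorphism of spin curves $C_{b,L}\to C_{b',L'}$. It preserves $t$, so modulo $\mathfrak S_3$ it is diagonal. The cubics $\alpha^*E_{b'}$ and $E_b$ both cut $4t$ on $C_{b,L}$, so they are proportional. Hence
$$
\alpha^*F_{b'}-cF_b=ME_b
$$
for some $c\in\mathbb C$ and $M\in V$. The left side has zero differential at each $p_i$ and $E_b$ does not, so $M=0$.

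Thus $\alpha(\Gamma_b)=\Gamma_{b'}$, and $\alpha$ lifts to an automorphism of $\Lambda$. The lift fixes each $a_i$, since this is the branch tangent to the smooth quartic. So the lift is the identity, that is, $\alpha\circ\nu_b=\nu_{b'}$. The points $a_i'$ therefore agree, and $b=b'$. Now $\alpha$ fixes $\Gamma_b$ pointwise, so it is the identity. Finally $(L-L')E_b$ vanishes on $C_{b,L}$, so $L=L'$.
\end{proof}

\begin{thebibliography}{CTS}

\bibitem[C]{C} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus $4$}, in: Algebraic Geometry (Ann Arbor, 1981), Lecture Notes in Math. 1008, Springer, 1983, 30--50.

\bibitem[CM]{CM} D. Chen, M. M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014); arXiv:1204.1707.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic Groups and Homogeneous Spaces, 2007, 113--186; arXiv:math/0507154.

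\bibitem[F]{F} G. Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. 223 (2010).

\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. 180 (2014), 927--970.

\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{The unirationality of $\overline{\mathcal S}_9^-$ and moduli spaces of pointed spin curves}, arXiv:2604.18719.

\bibitem[J]{J} T. J. Jarvis, \emph{Geometry of the moduli of higher spin curves}, Internat. J. Math. 11 (2000); arXiv:math/9809138.

\bibitem[PV]{PV} L. Pernigotti, A. Verra, \emph{On the rationality of the moduli of higher spin curves in low genus}, arXiv:1311.0263.

\bibitem[TZ]{TZ} H. Takagi, F. Zucconi, \emph{The moduli space of genus $4$ even spin curves is rational}, arXiv:0904.3591.

\end{thebibliography}

\end{document}
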